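\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{euscript}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\EuScript{C}}
\newcommand{\sfop}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Map}{\sfop{Map}}
\newcommand{\Sub}{\sfop{Sub}}
\newcommand{\Inv}{\sfop{Inv}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\true}{\mathsf{t\!t}}
\newcommand{\false}{\mathsf{f\!f}}
\newcommand{\emb}{\rightarrowtail}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title[A Short Construction of Coproducts]{A Short Construction of Coproducts
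in Locally Cartesian Closed $\infty$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Frey and Rasekh that
\emph{finite coproducts exist and satisfy descent} in any locally Cartesian
closed $\infty$-category with a subobject classifier.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Coproducts from a Subobject Classifier}

The axioms of an \emph{elementary topos} need not mention colimits: Mikkelsen
and Par\'e showed that finite colimits can be built from finite limits,
exponentials and the subobject classifier~\cite{Mik76,Par74}. Their arguments
rest on power objects. In an $\infty$-category power objects are $0$-truncated,
so they cannot detect higher homotopy. Frey and Rasekh proved that finite
coproducts can nevertheless be recovered~\cite[Theorem~5.7]{FR23}, and the
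purpose of this note is to give a simpler proof of their result.

\begin{mainthm}
Suppose that $\C$ is a locally Cartesian closed $\infty$-category with a
subobject classifier. Every finite family $(A_k)_{k\in I}$ in $\C$ has a
coproduct, and its inclusions $i_k$ induce an equivalence
\[
(i_k^*)_{k\in I}:\C_{/\coprod_{k\in I}A_k}\longrightarrow
\prod_{k\in I}\C_{/A_k}.
\]
\end{mainthm}

The idea is to prove descent \emph{before} any binary coproduct is known to
exist. Let $N$ be the least subobject of $\Omega^I$ containing the `standard
basis vectors'. We show that taking fibers over these points is an equivalence
\[
\C_{/N}\simeq\C^I.
\]
Both halves of the theorem can be read off from it. The coproduct of a family is
the domain of the corresponding map to $N$, and descent follows by passing to
slices.

\subsection*{What becomes simpler?}

The proof in~\cite{FR23} first constructs finite joins in all subobject
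lattices, using Heyting implication and universal quantification, and obtains an
initial object. It then has three further stages:
\begin{enumerate}
\item two given objects are embedded disjointly into the product of their
partial map classifiers \cite[Lemma~5.1, Theorem~5.6]{FR23};
\item the join of two disjoint subobjects is shown to be their coproduct, by
analyzing a cospan of exponentials \cite[Lemma~5.3]{FR23};
\item descent is inferred from the general fact that disjoint and universal
coproducts satisfy it \cite[Theorem~5.7]{FR23}.
\end{enumerate}
Here the computation of a single counit (Proposition~\ref{prop:families})
takes the place of all three. We need no partial map classifiers, no Heyting
structure and no Beck--Chevalley lemma, and there is no induction on the size of
$I$. The preparation consists of two lemmas, both proved in full.

We do keep one central idea of Frey and Rasekh, which is to express a
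homotopical property by a subobject so that it can be checked on a cover
\cite[Lemma~5.2]{FR23}. They use the object of contractibility, whose basic
properties they quote from earlier work. We use Joyal's description of
equivalences as \emph{bi-invertible} maps \cite[Section~4.3]{Uni13}; for objects
of equivalences in $\infty$-categories see \cite{GK17,Ver19} and
\cite[Section~1.5]{Con26}.

The other ingredients also have classical antecedents. Defining a least
subobject as an internal intersection is standard in higher-order
logic~\cite{LS86}. Carboni, Lack and Walters observed that extensivity of a
$1$-category with finite sums and a terminal object can be tested on
$1+1$~\cite{CLW93}. Finally, our inverse to $\C_{/N}\to\C^I$ is a categorical
form of the folklore encoding of $A+B$ in type theory as
$\sum_{b:2}\,(b=0\to A)\times(b=1\to B)$.

\subsection*{Structure of the paper}

Sections~\ref{sec:inv} and~\ref{sec:points} contain the two lemmas. The initial
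object is an immediate consequence (Section~\ref{sec:initial}). In
Section~\ref{sec:coproducts} we establish the equivalence $\C_{/N}\simeq\C^I$
and deduce the theorem. Section~\ref{sec:infinite} records what the same proof
gives for infinite families.

\subsection*{Conventions}

We assume only the basic theory of limits, slices and adjunctions in
$\infty$-categories and the Yoneda lemma, as found in~\cite{Lur09}. Mapping
spaces in $\C$ and in $\C_{/X}$ are written $\Map$ and $\Map_{/X}$, and we
identify $\C_{/1}$ with $\C$. A \emph{point} of $X$ is a map $1\to X$. When $I$
is a set, $X^I$ and $\C^I$ denote $I$-fold products. A functor is
\emph{conservative} if it reflects equivalences.

\section{Invertibility in Locally Cartesian Closed
\texorpdfstring{$\infty$}{oo}-Categories}\label{sec:inv}

Throughout, $\C$ is a \emph{locally Cartesian closed} $\infty$-category. That
is, $\C$ has finite limits, and for each $t:T\to X$ the pullback functor $t^*$
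has a right adjoint $t_*$, in addition to its left adjoint $t_!$ given by
composition with $t$. Each slice $\C_{/X}$ then has exponentials. As the product
of $t$ and $V$ in $\C_{/X}$ is $t_!t^*V$, they satisfy
\begin{equation}\label{eq:exp}
\Map_{/X}(t,W^V)\simeq\Map_{/X}(t_!t^*V,W)\simeq\Map_{/T}(t^*V,t^*W),
\end{equation}
naturally in $V,W\in\C_{/X}$.

A \emph{monomorphism} $S\emb X$ is an object of $\C_{/X}$ into which every
mapping space is empty or contractible. Equivalence classes of these form the
poset $\Sub(X)$ of \emph{subobjects}. We say that $S$ \emph{contains} a map
$t:T\to X$ if $t$ factors through $S$.

\begin{lemma}\label{lem:inv}
For every morphism $f:Y\to Z$ in $\C_{/X}$ there is a subobject $\Inv(f)\emb X$
which contains $t:T\to X$ if and only if $t^*f$ is an equivalence.
\end{lemma}

\begin{proof}
Composition with $f$ gives maps $Z^Z\leftarrow Y^Z\to Y^Y$ in $\C_{/X}$. Let
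$\Inv(f)$ be the product in $\C_{/X}$ of their fibers over $\id_Z$ and $\id_Y$.
By~\eqref{eq:exp}, the space $\Map_{/X}(t,\Inv(f))$ is the product of the fibers
over the identities of the two maps
\[
\Map_{/T}(t^*Z,t^*Z)\longleftarrow\Map_{/T}(t^*Z,t^*Y)
\longrightarrow\Map_{/T}(t^*Y,t^*Y)
\]
given by composition with $t^*f$. If $t^*f$ is an equivalence, then so are both
maps, and the product is contractible. Otherwise $t^*f$ lacks a right inverse or
a left inverse, and the product is empty.
\end{proof}

\section{Subobjects Generated by Points}\label{sec:points}

From now on $\C$ also has a \emph{subobject classifier}: a monomorphism
$\true:U\emb\Omega$ such that, for every $T$, pulling back $\true$ is an
equivalence from $\Map(T,\Omega)$ to the set $\Sub(T)$. In particular $\Omega$
is $0$-truncated. The subspace $\Map(T,U)$ corresponds to the single element
$T\in\Sub(T)$, so $U$ is terminal and $\true$ is a point of $\Omega$.

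\begin{lemma}\label{lem:generated}
Let $(x_k)_{k\in I}$ be a finite, possibly empty, family of points of an object
$X$.
\begin{enumerate}
\item There is a least subobject $N\emb X$ containing every $x_k$.
\item If $e_k:1\to N$ is the lift of $x_k$, then
$(e_k^*)_{k\in I}:\C_{/N}\to\C^I$ is conservative.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Evaluation at the points $x_k$ is a map $\Omega^X\to\Omega^I$. Let $Q$ be
its fiber over $(\true)_{k\in I}$, and let $m:M\emb Q\times X$ be classified by
the evaluation map $Q\times X\to\Omega$. Regard $m$ as a morphism in $\C_{/X}$
and put $N=\Inv(m)$. By the definition of $Q$, each $x_k^*m$ is the maximal
subobject of $Q$, so $N$ contains every $x_k$.

Suppose that $S\emb X$ also contains every $x_k$. Then the transpose
$1\to\Omega^X$ of its classifying map lifts to a point $s$ of $Q$, and $S\emb X$
is the pullback of $m$ along $s\times\id:X\to Q\times X$. Since $m$ becomes an
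equivalence over $N$, so does $S\emb X$. This means that $N\leq S$.

(2) Let $f$ be a morphism in $\C_{/N}$ such that every $e_k^*f$ is an
equivalence. Then the subobject $\Inv(f)\emb N\emb X$ contains every $x_k$, so
$\Inv(f)=N$ by~(1). Thus $\Inv(f)$ contains $\id_N$, and $f$ is an equivalence.
\end{proof}

\section{The Initial Object}\label{sec:initial}

The empty family of points already produces an initial object. Let $0\emb1$ be
the subobject given by Lemma~\ref{lem:generated} for $X=1$ and $I=\varnothing$.

\begin{corollary}\label{cor:initial}
The object $0$ is initial, and every map $Z\to0$ is an equivalence.
\end{corollary}

\begin{proof}
The functor from $\C_{/0}$ to the terminal $\infty$-category is conservative, so
all morphisms of $\C_{/0}$ are equivalences. Hence all objects of $\C_{/0}$ are
terminal, which is the second claim. It follows that
$\Map(0,A)\simeq\Map_{/0}(0,0\times A)$ is contractible for every $A$.
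\end{proof}

\section{Finite Coproducts}\label{sec:coproducts}

A family of sets indexed by $I$ is the same thing as a map into $I$, and the
domain of that map is the disjoint union of the family. To repeat this in $\C$
we need an object that plays the role of $I$.

Fix a finite set $I$, and let $\false:1\to\Omega$ classify $0\emb1$, so that $0$
is the pullback of $\true$ and $\false$. For $k\in I$ let $x_k$ be the point of
$\Omega^I$ whose $k$-th coordinate is $\true$ and whose other coordinates are
$\false$. Let $N\emb\Omega^I$ and $e_k:1\to N$ be given by
Lemma~\ref{lem:generated}.

\begin{proposition}\label{prop:families}
The functor $F=(e_k^*)_{k\in I}:\C_{/N}\to\C^I$ is an equivalence.
\end{proposition}

\begin{proof}
We first determine the pullback $P_{jk}$ of $e_j$ and $e_k$. Being a subobject
of $\Omega^I$, the object $N$ is $0$-truncated, so its loop object $P_{jj}$ is
terminal. If $j\neq k$, the $j$-th coordinate $N\to\Omega$ takes $e_j$ to
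$\true$ and $e_k$ to $\false$, so it induces a map $P_{jk}\to0$. Now for
$T\in\C$ we have $e_k^*(e_j)_!T\simeq T\times P_{jk}$. Therefore
\begin{enumerate}
\item[(a)] the unit $u:T\to e_j^*(e_j)_!T$ is an equivalence, as it is a section
of the invertible projection $T\times P_{jj}\to T$;
\item[(b)] for $k\neq j$ the object $e_k^*(e_j)_!T$ is initial, by
Corollary~\ref{cor:initial}.
\end{enumerate}

The functor $F$ has a right adjoint $G$, which sends a family
$\mathbf A=(A_k)_{k\in I}$ to the product $\prod_k(e_k)_*A_k$ in $\C_{/N}$. Let
$\varepsilon_j:e_j^*G\mathbf A\to A_j$ be the $j$-th component of the counit.
For every $T\in\C$ we have equivalences
\begin{align*}
\Map(T,e_j^*G\mathbf A)
&\simeq\Map_{/N}((e_j)_!T,G\mathbf A)
&&\text{since $(e_j)_!\dashv e_j^*$}\\
&\simeq\textstyle\prod_k\Map(e_k^*(e_j)_!T,A_k)
&&\text{since $F\dashv G$}\\
&\simeq\Map(T,A_j)
&&\text{by (a) and (b).}
\end{align*}
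A map $\varphi:(e_j)_!T\to G\mathbf A$ corresponds to $e_j^*\varphi\circ u$ in
the first space and to $\varepsilon_j\circ e_j^*\varphi\circ u$ in the last. So
the composite is composition with $\varepsilon_j$, and the counit is an
equivalence by the Yoneda lemma.

By a triangle identity, $F$ now sends the unit of $F\dashv G$ to an equivalence.
Since $F$ is conservative by Lemma~\ref{lem:generated}, the unit is an
equivalence too.
\end{proof}

The theorem of Frey and Rasekh follows formally.

\begin{theorem}\label{thm:main}
Suppose that $\C$ is a locally Cartesian closed $\infty$-category with a
subobject classifier. Every finite family $(A_k)_{k\in I}$ in $\C$ has a
coproduct, and its inclusions $i_k$ induce an equivalence
\[
(i_k^*)_{k\in I}:\C_{/\coprod_{k\in I}A_k}\longrightarrow
\prod_{k\in I}\C_{/A_k}.
\]
\end{theorem}

\begin{proof}
As $F$ is essentially surjective, there are a map $p:A\to N$ and pullback
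squares
\[
\begin{tikzcd}
A_k \ar[r,"i_k"] \ar[d] & A \ar[d,"p"]\\
1 \ar[r,"e_k"'] & N.
\end{tikzcd}
\]
As $F$ is fully faithful and $e_k^*(N\times Z)\simeq Z$, for each $Z\in\C$ we
get
\[
\Map(A,Z)\simeq\Map_{/N}(A,N\times Z)\simeq\prod_{k\in I}\Map(A_k,Z).
\]
The $k$-th component restricts a map to the fiber over $e_k$, that is,
precomposes it with $i_k$. Hence the maps $i_k$ exhibit $A$ as the coproduct of
the $A_k$.

Finally, $F$ induces an equivalence on slices
\[
\C_{/A}\simeq(\C_{/N})_{/p}\simeq(\C^I)_{/(A_k)_k}\simeq
\prod_{k\in I}\C_{/A_k}.
\]
Its $k$-th component pulls a map $W\to A$ back along $e_k$. By pasting with the
square above, this functor is $i_k^*$.
\end{proof}

\begin{remark}
Disjointness and universality can be seen directly from the construction. Each
$e_k$ is a monomorphism because $P_{kk}\simeq1$, hence so is its pullback $i_k$.
For $j\neq k$ the object $A_j\times_AA_k$ maps to $P_{jk}$, hence to $0$, and is
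therefore initial. For any $W\to A$, the first part of the proof applied to
$W\to A\to N$ shows that $W$ is the coproduct of the objects $W\times_AA_k$.
\end{remark}

\section{Infinite Coproducts}\label{sec:infinite}

Since the proof treats all members of a family at once, it is not tied to finite
families.

\begin{corollary}
Let $I$ be any set, and let $\C$ be a locally Cartesian closed $\infty$-category
with a subobject classifier and $I$-indexed products. Then the conclusion of
Theorem~\ref{thm:main} holds for all $I$-indexed families in $\C$.
\end{corollary}

\begin{proof}
Finiteness of $I$ was used only to form $\Omega^I$ and the products in $\C_{/N}$
that define $G$. Both exist under the present hypothesis, since the product of a
family $(Y_k\to N)_{k\in I}$ in $\C_{/N}$ is the pullback of
$\prod_kY_k\to N^I$ along the diagonal $N\to N^I$.
\end{proof}

\end{document}
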